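\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Cp}{C_{2,q'}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lf}{L^q_{\rm f}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lto}{\overset{L}{\to}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\note}[1]{\smallskip\noindent\textit{#1.}\ }

\begin{document}
\title[Limits of maximal solutions]{Limits of maximal solutions and classification of supersolutions for $-\Delta u+u^q=0$}
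\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all limits of the maximal solutions of $-\Delta u+u^q=0$ in $\RN\setminus F$, $q\ge N/(N-2)$, when the closed set $F$ varies arbitrarily. They are the solutions $u_\mu$ of $-\Delta u+u^q=\mu$, where $\mu$ is a measure that may be infinite on a finely closed set. The measure depends locally on the sets, and every such measure occurs. The main step is a classification theorem: every supersolution with values in $[0,\infty]$ equals $u_\mu$ for exactly one $\mu$. We prove two-sided pointwise estimates for all these functions. We also show that weak solutions in a finely open set are limits of classical solutions and form a compact family, which answers two questions of Marcus and V\'eron.

\medskip\noindent{\sc R\'esum\'e.} Nous d\'eterminons toutes les limites des solutions maximales de $-\Delta u+u^q=0$ lorsque l'ouvert varie arbitrairement. Ce sont exactement les sursolutions \`a valeurs dans $[0,\infty]$. Chacune est d\'etermin\'ee par une mesure, \'eventuellement infinie sur un ferm\'e fin, et v\'erifie une estimation capacitaire bilat\'erale.
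\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $N\ge3$ and $q\ge q_c:=N/(N-2)$. This paper concerns the equation
\begin{equation}\label{eq}
Lu:=-\Delta u+|u|^{q-1}u=0
\end{equation}
outside a closed set $F\subset\RN$ which is allowed to vary, and the equation
\begin{equation}\label{eqmu}
Lu=\mu .
\end{equation}
By the Keller--Osserman estimate, \eqref{eq} has a maximal solution $U_F$ in $\RN\setminus F$. We extend it by $+\infty$ on $F$.

Both equations are governed by the Bessel capacity $\Cp$. A measure is \emph{diffuse} if it vanishes on sets of capacity zero. For a diffuse Radon measure $\mu$, \eqref{eqmu} has a unique solution $u_\mu\in L^q_\loc(\RN)$ \cite{BP,Br}. Let $\CN$ be the cone of positive, compactly supported measures in $W^{-2,q}(\RN)$. For any positive diffuse Borel measure, not necessarily $\sigma$-finite, put
\begin{equation}\label{umu}
u_\mu:=\sup\{u_\nu:\ \nu\in\CN,\ \nu\le\mu\}.
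\end{equation}
One such measure is $\infty_E$, which gives a set $A$ the value $\infty$ if $\Cp(A\cap E)>0$ and $0$ otherwise. We write $V_E:=u_{\infty_E}$.

For a fixed set the maximal solution is well understood. Capacitary estimates were found by Dhersin and Le Gall \cite{DL} for $q=2$ and by Labutin \cite{La} for $q>q_c$. Marcus and V\'eron \cite{MV} proved, for all $q\ge q_c$ and compact $F$, that in $\RN\setminus F$
\begin{equation}\label{WF}
U_F(x)=V_F(x)\sim W_F(x):=\sum_{m\in\mathbb Z}2^{\frac{2m}{q-1}}\Cp\big(2^m(F\cap T_m(x))\big),
\end{equation}
where $T_m(x)=\{y:2^{-m-1}\le|y-x|\le2^{-m}\}$. They also considered increasing sequences of sets converging in capacity, and were led to solutions in finely open sets. They asked whether every weak solution in such a set is a limit of classical solutions, and whether these solutions form a compact family \cite[Appendix B, Problems I and II]{MV}.

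A more general question lies behind these. \emph{What are the limits of $U_{F_n}$ for an arbitrary sequence of closed sets?} For the linear Dirichlet problem the answer is known. Many small holes produce an additional term in the equation (Cioranescu and Murat \cite{CM}), and the possible limits are the relaxed problems of Dal Maso and Mosco \cite{DM}. That theory is based on the energy, whereas $U_F$ need not even be integrable near $F$. For \eqref{eqmu}, Marcus and Ponce \cite{MP} showed that a \emph{bounded} sequence of measures has, along a subsequence, a `reduced limit' independent of the boundary data. This does not apply to the measures $\infty_{F_n}$.

A second question concerns classification. In a bounded $C^2$ domain, every positive solution of \eqref{eq} is $\sigma$-moderate and is determined by its fine boundary trace. This nonlinear Herglotz theorem is due to Mselati \cite{Ms} for $q=2$, Dynkin \cite{Dy} for $q\le2$ and Marcus \cite{Ma} in general, and it uses the trace theories of \cite{DK,MV1}. \emph{Is there a corresponding Riesz theorem for supersolutions?}

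We show that the two questions have the same answer. To state it we need two definitions.

\smallskip\noindent(a) $\CS$ is the set of functions $u:\RN\to[0,\infty]$ such that $L(\min(u,k))\ge0$ in the sense of distributions for every $k>0$. It contains the positive superharmonic functions, the $L^q_\loc$ supersolutions, and every large solution of every open set, extended by $+\infty$.

\smallskip\noindent(b) A set $D$ is \emph{quasi open} if there are open sets $O\supset D$ with $\Cp(O\setminus D)$ arbitrarily small. Up to capacity zero these are the finely open sets \cite[Section 6.4]{AH}. A diffuse measure on $D$ is \emph{finely locally finite} if $D$ is a countable union of quasi open sets of finite measure. $\CM$ is the set of measures
$$\mu=\mu_0+\infty_{\RN\setminus D},$$
where $D=:D_\mu$ is quasi open and $\mu_0\ge0$ is finely locally finite on $D$.

\smallskip
Our main results are the following.

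\medskip\noindent{\bf I.} (Theorem \ref{t:est}) \emph{For every positive diffuse measure, $u_\mu\sim W_\mu$ everywhere in $\RN$, with constants depending only on $N,q$.}

The potential $W_\mu$, defined in \eqref{Wmu}, is the dyadic Newtonian potential of $\mu$ with the mass of each annulus replaced by that of its largest admissible part. The estimate is a counterpart, for absorption equations, of that of Kilpel\"ainen and Mal\'y \cite{KM}. For $\mu=\infty_F$ it is the estimate in \eqref{WF}.

\medskip\noindent{\bf II.} (Theorem \ref{t:riesz}) \emph{The map $\mu\mapsto u_\mu$ is a bijection of $\CM$ onto $\CS$.}

Thus every supersolution is $\sigma$-moderate. The measure is recovered from $u$ as follows: $D_\mu$ is the largest quasi open set in which $u^q$ is finely locally integrable, and $\mu=Lu$ in $D_\mu$.

\medskip\noindent{\bf III.} (Theorems \ref{t:local} and \ref{t:dense}) \emph{Every sequence of closed sets has a subsequence along which $U_{F_n}\to u_\mu$ a.e., for some $\mu\in\CM$. The restriction of $\mu$ to a quasi open set $O$ depends only on the sets $F_n\cap O$. Every $\mu\in\CM$ is obtained in this way, with $F_n$ a finite union of disjoint balls.}

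For example, let $q>q_c$, let $K$ be compact, and place a hole $x+\eps^{N/(N-2q')}K$ at each point $x\in\eps\mathbb Z^N$ of a bounded smooth domain $\Omega$. As $\eps\to0$ the limit equation is
\begin{equation}\label{strange}
-\Delta u+u^q=\mathcal C(K)\one_\Omega,\qquad \mathcal C(K):=\lim_{|x|\to\infty}U_K(x)/G(x),
\end{equation}
where $G$ is the Newtonian kernel. For $q=2$, $\mathcal C$ is a multiple of the Brownian snake capacity \cite{BDH}. For $q=(N+2)/(N-2)$, {\bf III} shows that every conformal metric on the sphere with scalar curvature $\ge-1$ is an a.e.\ limit of complete metrics of scalar curvature $-1$, namely those of Loewner and Nirenberg \cite{LN} on complements of balls.

\medskip\noindent{\bf IV.} (Theorem \ref{t:all}) \emph{The same measure controls all solutions outside $F_n$, of any sign and with no boundary condition. If $\mu$ is a Radon measure, their limits are exactly the functions $v\in L^q_\loc(\RN)$ with $-\mu\le Lv\le\mu$.}

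\medskip\noindent{\bf V.} (Theorem \ref{t:strong}) \emph{In a finely open set, the non-negative weak solutions of \eqref{eqmu} form a compact family, and each is a limit of solutions in open neighborhoods.}

This answers Problems I and II of \cite{MV}, after a necessary adjustment of the weights that define the topology (see Section \ref{s:strong}).

\medskip
The proof of {\bf I} follows the scheme of \cite{La,MV}, with a constrained maximization problem in place of the capacitary one. The main new step is Lemma \ref{l:dual}, which attaches a quasi open set $D$ to any sequence of measures. Inside $D$ it provides test functions suited to the whole sequence. Outside $D$ it shows that every measure of $\CN$ is a \emph{strong} limit of minorants of the sequence, so that the limit is maximally singular there. The lemma uses the duality between weak and strong limits of convex sets, an idea due to Mosco \cite{Mo}. The proof of {\bf II} ends with the convexity argument of \cite[Theorem 4.1]{MV}.

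\medskip
\hspace{1cm}\underline{Notation}
\begin{itemize}
\item $p=q'$, $g(t)=|t|^{q-1}t$, $[f>a]=\{x:f(x)>a\}$, and $f\sim h$ means $C^{-1}f\le h\le Cf$.
\item $G=(-\Delta)^{-1}$ and $\CB=(1-\Delta)^{-1}$; the same letters denote the kernels.
\item $X=W^{2,p}(\RN)$ with $\|\CB f\|_X=\|f\|_p$, $X'=W^{-2,q}(\RN)$, $X_b=X\cap L^\infty$. Functions in $X$ are taken quasi continuous. The standard facts (A1)--(A5) about these spaces are listed in Appendix \ref{s:app}.
\item Sets are Borel, and q.e.\ means `outside a set of capacity zero'. Inclusions involving quasi open or quasi closed sets are understood q.e.
\item $H$ is a fixed smooth non-decreasing function with $H=0$ on $(-\infty,\frac12]$ and $H=1$ on $[1,\infty)$.
\item $u_n\to u$ \emph{in measure} means $\arctan u_n\to\arctan u$ in $L^1_\loc$.
\end{itemize}

\section{Solutions with measure data}
We first recall some classical facts \cite{BP,Br,MV2}. If $w,f\in L^1_\loc$ and $\sigma$ is a positive Radon measure, Kato's inequality states that
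\begin{equation}\label{kato}
-\Delta w+f\le\sigma\quad\Longrightarrow\quad-\Delta\Phi(w)+\Phi'(w)f\le\sigma
\end{equation}
for smooth convex $\Phi$ with $0\le\Phi'\le1$, and hence for $\Phi(t)=t^+$, $\Phi'=\one_{(0,\infty)}$. Since $g(a+2s)-g(a)\ge2s^q$ for $s\ge0$, the inequality $Lu\le Lv+\sigma$ implies $L(\frac12(u-v)^+)\le\sigma$. With the Keller--Osserman estimate this gives the comparison principle: if $u,v\in L^q_\loc(\RN)$ and $Lu\le Lv$, then $u\le v$. For signed diffuse Radon measures it follows that
\begin{equation}\label{signed}
|u_{\lambda+\lambda'}-u_\lambda|\le2u_{|\lambda'|}.
\end{equation}
If $\nu$ is positive, finite and diffuse, then
\begin{equation}\label{rep}
u_\nu+G(u_\nu^q)=G\nu,\qquad\int u_\nu^q\le\nu(\RN).
\end{equation}
If $u\in L^q_\loc$ and $Lu\ge0$, then $Lu$ is a diffuse Radon measure.

For $u\in\CS$ the function $\min(u,k)-k^q|x|^2/2N$ is superharmonic in the sense of distributions. We always choose the representative of $u$ for which these functions are superharmonic pointwise. It is lower semicontinuous, and the choice is preserved under increasing limits.

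\begin{lemma}\label{l:compact}
Every sequence in $\CS$ has a subsequence which converges a.e., and every a.e.\ limit belongs to $\CS$.
\end{lemma}
\begin{proof}
Locally bounded families of superharmonic functions are relatively compact in $L^1_\loc$. Apply this to the truncations and take a diagonal subsequence. The inequalities $L(\min(u_n,k))\ge0$ pass to the limit.
\end{proof}

By \eqref{kato}, $u_\nu\in\CS$ for $\nu\in\CN$. The family in \eqref{umu} is directed and lower semicontinuous. Hence $u_\mu=\lim u_{\nu_j}$ for an increasing sequence $\nu_j\le\mu$ in $\CN$, and $u_\mu\in\CS$. By (A5) the two definitions of $u_\mu$ agree for Radon measures. Moreover
\begin{equation}\label{subadd}
u_{\mu+\mu'}\le u_\mu+u_{\mu'} .
\end{equation}
Indeed, any $\nu\le\mu+\mu'$ in $\CN$ splits into $\nu\wedge\mu\le\mu$ and $\nu-\nu\wedge\mu\le\mu'$, and the comparison principle applies.

For a distribution $T$ put
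$$\|T\|_*=\sup\{\langle T,\psi\rangle:\ \psi\in C_c^\infty(\RN),\ \|\psi\|_\infty+\|\Delta\psi\|_p\le1\}.$$
This norm is at most the total variation. By (A1), for $\rho\in C_c^\infty$,
\begin{equation}\label{star}
\|\dv b\|_*\le C\|b\|_{(2p)'},\qquad\|\rho T\|_*\le C_\rho\|T\|_{X'}.
\end{equation}
By the Hahn--Banach theorem there are a measure $e$ and a function $h$ with
\begin{equation}\label{HB}
T=e-\Delta h,\qquad\max\big(|e|(\RN),\|h\|_q\big)\le\|T\|_* .
\end{equation}

\begin{lemma}\label{l:pert}
Let $\{z_j\}$ be bounded in $L^q(\RN)$, and let $v_j\in L^q_\loc(\RN)$ with $v_j^-\in L^q(\RN)$. If $Lz_j\le Lv_j+T_j$ and $\|T_j\|_*\to0$, then $(z_j-v_j)^+\to0$ in $L^1_\loc$.
\end{lemma}
\begin{proof}
Write $T_j=e_j-\Delta h_j$ as in \eqref{HB} and put $y_j=z_j-h_j-v_j$. Then
$$-\Delta y_j+g(z_j-h_j)-g(v_j)\le e_j':=e_j+g(z_j-h_j)-g(z_j),$$
and $|e_j'|(\RN)\to0$ by H\"older's inequality. By \eqref{kato}, $y_j^+-G|e_j'|$ is subharmonic. As $y_j^+\in L^q(\RN)$, averaging over large balls gives $y_j^+\le G|e'_j|$. The right side tends to $0$ in $L^1_\loc$.
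\end{proof}

\section{Upper and lower estimates of $u_\mu$}
Call $\nu\in\CN$ \emph{admissible} for $T_m(x)$ if it is supported in $T_m(x)$ and
$$\int_{B_{2^{1-m}}(x)}(G\nu)^q\le\nu(\RN).$$
Define
\begin{equation}\label{Wmu}
\begin{aligned}
\kappa_m(\mu,x)&=\sup\{\nu(\RN):\ \nu\le\mu,\ \nu\text{ admissible for }T_m(x)\},\\
W_\mu(x)&=\sum_{m\in\mathbb Z}2^{m(N-2)}\kappa_m(\mu,x).
\end{aligned}
\end{equation}
The similarity $u\mapsto r^{2/(q-1)}u(x+r\,\cdot)$ multiplies masses by $r^{2p-N}$ and preserves admissibility.

\begin{theorem}\label{t:est}
There is $C=C(N,q)$ such that, for every positive diffuse measure $\mu$,
$$C^{-1}W_\mu(x)\le u_\mu(x)\le CW_\mu(x)\qquad\forall x\in\RN.$$
\end{theorem}

The upper estimate uses the following form of \cite[Lemma 2.2]{MV}.

\begin{lemma}\label{l:weight}
Let $0\le\rho\in C_c^\infty$, $\nu\in\CN$, and $\eta\in X$ with $0\le\eta\le1$. Then
$$\int u_\nu\,\rho\,(1-\eta)^{2p}\le C_\rho\big(\|\eta\|_X^p+\nu([\eta<1])\big).$$
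\end{lemma}
\begin{proof}
The function $\varphi=G\rho$ and its derivatives are bounded, and $|\nabla\varphi|\le C\varphi$. Put $\zeta=\varphi(1-\eta)^{2p}$. Since $\zeta-\varphi\in X_b$, the equation and \eqref{rep} give $\int(-u_\nu\Delta\zeta+u_\nu^q\zeta)=\int\zeta\,d\nu$. As $2p-2=2p/q$,
$$|\Delta\zeta+\rho(1-\eta)^{2p}|\le C\zeta^{1/q}\big(|\Delta\eta|+|\nabla\eta|^2+|\nabla\eta|\big).$$
Young's inequality and (A1) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:est}]
We may take $x=0$.

\note{Upper estimate} Points have capacity zero, so in \eqref{umu} it suffices to consider measures whose support avoids $0$. Their solutions are continuous near $0$. By \eqref{subadd} and similarity, it is enough to prove
\begin{equation}\label{one}
u_\sigma(0)\le C\kappa_0(\sigma,0)\quad\text{for $\sigma\in\CN$ supported in }T_0 .
\end{equation}
The functional $\theta\mapsto\int\theta\,d\sigma-\frac1q\|\CB(\theta\sigma)\|_q^q$ is weak* upper semicontinuous on $\{\theta\in L^\infty(\sigma):0\le\theta\le1\}$. Let $\theta$ be a maximizer and put
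$$\nu=\theta\sigma,\qquad M=\nu(\RN),\qquad f=(\CB\nu)^{q-1},\qquad\xi=\CB f .$$
The first variation shows that, $\sigma$-a.e., $\theta=1$ on $[\xi<1]$ and $\theta=0$ on $[\xi>1]$. Hence
$$\|f\|_p^p=\|\CB\nu\|_q^q=\int\xi\,d\nu\le M,\qquad\sigma([\xi<1])\le M .$$
Since $G\le C\CB$ on $B_3$, the measure $c\nu$ is admissible for a small $c=c(N,q)$. Thus $M\le C\kappa_0(\sigma,0)$.

Let $\eta=\rho_1H(\xi)$, where $\rho_1$ is a smooth cutoff equal to $1$ on $T_0$ and to $0$ on $B_{1/4}$. By (A2), $\|\eta\|_X^p\le CM$. Let $\rho$ be a smooth radial probability density supported in $B_{1/4}$. As $u_\sigma$ is subharmonic in $B_{1/2}$, Lemma \ref{l:weight} gives $u_\sigma(0)\le\int u_\sigma\rho\le CM$. This proves \eqref{one}.

\note{Lower estimate} Let $\nu_m\le\mu$ be admissible for $T_m$, with $\nu_m=0$ except for finitely many $m$. Put $r_m=2^{-m}$ and
$$a_m=r_m^{2-N}\nu_m(\RN),\qquad b_m=r_m^{2/q}a_m,\qquad\nu=\tfrac12\sum\nu_m\le\mu .$$
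Since $G\nu_m\ge ca_m$ in $B_{r_m}$, admissibility gives $b_m^q\le Ca_m$. On $T_j$ we have
$$G\nu\le\sum_{|m-j|\le1}G\nu_m+CS_j,\qquad S_j=\sum_{m<j}a_m+\sum_{m>j}2^{-(m-j)(N-2)}a_m .$$
Further, $r_j^{2/q}S_j\le\sum_m2^{-\gamma|m-j|}b_m$ with $\gamma=\min(2/q,\,N-2-2/q)>0$. By admissibility and Young's convolution inequality,
$$G\big((G\nu)^q\big)(0)\le C\sum_jr_j^{2-N}\int_{T_j}(G\nu)^q\le C\sum a_m+C\sum b_m^q\le C\sum a_m .$$
Hence \eqref{rep} yields $u_\mu(0)\ge u_{t\nu}(0)\ge(ct-Ct^q)\sum a_m$ for $0<t\le1$. Fix a small $t$ and take the supremum over the $\nu_m$.
\end{proof}

If $\nu$ is supported in $T_0(x)$, then $\int_{B_2(x)}(G\nu)^q\sim\|\CB\nu\|_q^q$. The dual definition of capacity therefore gives $\kappa_0(\infty_E,x)\sim\Cp(E\cap T_0(x))$. By similarity we recover $V_E\sim W_E$, with $W_E$ as in \eqref{WF}. We shall need three consequences (compare \cite[Theorem 5.1]{MV}).

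\begin{corollary}\label{c:V}
{\rm(a)} If $\Cp(E_j)\to0$, then $V_{E_j}\to0$ in measure.

{\rm(b)} $V_E=\infty$ q.e.\ on $E$.

{\rm(c)} If quasi closed sets $E_j$ decrease to $E$, and $V_{E_j}(x)<\infty$ for some $j$, then $\lim V_{E_j}(x)\le CV_E(x)$.
\end{corollary}
\begin{proof}
Part (a) follows from Lemma \ref{l:weight} and (A3). In (c), $W_{E_j}(x)\to W_E(x)$ by (A4) and dominated convergence.

For $m\ge0$, a fixed multiple of the capacitary measure of any compact subset of $T_m(x)$ is admissible. So $\Cp(E\cap T_m(x))\le C\kappa_m(\infty_E,x)$. If $V_E(x)<\infty$, it follows that $\Cp(E\cap B_r(x))=O(r^{N-2})$. Then
$$\int_0^1\big(r^{2p-N}\Cp(E\cap B_r(x))\big)^{q-1}\frac{dr}r<\infty,$$
that is, $E$ is thin at $x$. By the Kellogg property (\cite{HW}, \cite[Section 6.3]{AH}), such points of $E$ form a set of capacity zero. This proves (b).
\end{proof}

\section{Weak solutions in finely open sets}
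In this section $D$ is quasi open. We write $w\in\Lf(D)$ if $|w|^qdx$ is finely locally finite on $D$. Measures in differential inequalities may be signed; their variation is always assumed finely locally finite.

A \emph{gauge} is a non-negative function $\phi\in X_b$ which tends to $0$ at infinity. It is a gauge \emph{of $D$} if $[\phi>0]=D$. It is \emph{adapted} to $w$ and $\lambda$ if $|w|^qdx$ and $|\lambda|$ are finite on $[\phi\ge\delta]$ for all $\delta>0$. Adapted gauges exist by Lemma \ref{l:gauge}. Given $\phi$ we put
$$\chi_\delta=H(\phi/\delta).$$

\begin{definition}\label{d:weak}
Let $w\in\Lf(D)$. We say that $-\Delta w\le\lambda$ \emph{in $D$} if
\begin{equation}\label{weak}
-\int_Kw\Delta\psi\le\int\psi\,d\lambda
\end{equation}
whenever $K\subset D$ is bounded and quasi closed, $w\in L^q(K)$, $|\lambda|(K)<\infty$, and $0\le\psi\in X_b$ vanishes q.e.\ outside $K$. Relations such as $Lu=\mu$ or $Lu\le Lv$ in $D$ are understood accordingly.
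\end{definition}

\begin{lemma}\label{l:test}
{\rm(i)} It is enough to verify \eqref{weak} for the sets $K=[\phi\ge\delta]$, $\delta>0$, of one adapted gauge of $D$.

{\rm(ii)} Let $\Omega\supset D$ be open and let $Z\subset D$ be closed in $\Omega$. Suppose that $w\in L^q_\loc(\Omega)$ and a diffuse Radon measure $\lambda$ on $\Omega$ both vanish outside $Z$. If $-\Delta w\le\lambda$ in $D$, then the same holds in $\mathcal D'(\Omega)$.
\end{lemma}
\begin{proof}
Let $K\subset D$ be bounded and quasi closed. By (A4) the capacity of $K\cap[\phi\le1/j]$ tends to $0$. By (A3) there are, along a subsequence, functions $0\le\eta_j\le1$ with
\begin{equation}\label{eta}
\eta_j=1\text{ on }K\cap[\phi\le1/j],\qquad\eta_j\to0\text{ in $X$ and q.e.}
\end{equation}
For (i), test with $\psi_j=\psi(1-\eta_j)$ and let $j\to\infty$, using (A1).

For (ii), let $0\le\psi\in C_c^\infty(\Omega)$ and $K=Z\cap\operatorname{supp}\psi$. We may test with $\psi_j\chi_{1/j}$. This function equals $\psi_j$ on $Z$, so the two Laplacians agree a.e.\ on $Z$. Thus $-\int w\Delta\psi_j\le\int\psi_j\,d\lambda$, and we let $j\to\infty$.
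\end{proof}

By (i), inequalities can be added. Also by (i) and mollification, if $D$ is open, $w\in L^q_\loc(D)$ and $\lambda$ is Radon, the definition agrees with the distributional one. Testing with $\chi_\delta\psi$, $\psi$ smooth, shows that $w$ determines the measure in an equation $-\Delta w=\lambda$.

The next lemma transfers an inequality from $D$ to the whole space.

\begin{lemma}\label{l:loc}
Let $-\Delta w\le\lambda$ in $D$, let $\phi$ be an adapted gauge of $D$, and let $\delta>0$. There are $f_j\in L^1(\RN)$, vanishing on $[\phi\ge2\delta]$, and $T_j$ with $\|T_j\|_*\to0$, such that
$$-\Delta(\chi_\delta w)\le\chi_\delta\lambda+f_j+T_j\quad\text{in }\mathcal D'(\RN).$$
\end{lemma}
\begin{proof}
Testing with $\chi_\delta\psi$, $\psi$ smooth, gives
\begin{equation}\label{product}
-\Delta(\chi_\delta w)\le\chi_\delta\lambda+w\Delta\chi_\delta+\dv b,\qquad b=-2w\nabla\chi_\delta .
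\end{equation}
Here $w\Delta\chi_\delta\in L^1$ and $b\in L^{(2p)'}$, and both vanish on $[\phi\ge\delta]$. Choose fields $\beta_j\in C_c^\infty$ converging to $b$ in $L^{(2p)'}$. Then $b_j=(1-\chi_{2\delta})\beta_j$ also converges to $b$. Take $f_j=w\Delta\chi_\delta+\dv b_j$ and $T_j=\dv(b-b_j)$, and use \eqref{star}.
\end{proof}

\begin{lemma}\label{l:kato}
Let $\sigma\ge0$.

{\rm(i)} If $-\Delta w+f\le\sigma$ in $D$, then $-\Delta w^++f\one_{[w>0]}\le\sigma$ in $D$.

{\rm(ii)} If $w\ge0$ and $Lw\le\sigma$ in $D$, then for every gauge $\psi\le1$ with $[\psi>0]\subset D$,
\begin{equation}\label{apriori}
\int_Dw^q\psi^{2p}\le C\|\psi\|_X^p+2\int\psi^{2p}d\sigma .
\end{equation}
\end{lemma}
\begin{proof}
(i) Apply Lemma \ref{l:loc} and write $T_j=e_j-\Delta h_j$ as in \eqref{HB}. Put $z_j=\chi_\delta w-h_j$. For smooth $\Phi$ as in \eqref{kato}, vanishing on $(-\infty,0]$, we get
$$-\Delta\Phi(z_j)+\Phi'(z_j)\chi_\delta f\le\chi_\delta\sigma+|f_j|+|e_j| .$$
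Test this, by mollification, with $0\le\psi\in X_b$ vanishing outside $[\phi\ge2\delta]$. The term $|f_j|$ drops out, and $|e_j|$ contributes at most $\|\psi\|_\infty|e_j|(\RN)$. Let $j\to\infty$ and then $\Phi'\uparrow\one_{(0,\infty)}$.

(ii) Take $\eta_j$ as in \eqref{eta} for $K=[\psi\ge\eps]$, and put $\psi_j=\psi(1-\eta_j)$. The function $\zeta=((\psi_j-\eps)^+)^{2p}$ vanishes outside $[\phi\ge1/j]$ and satisfies $|\Delta\zeta|\le C\zeta^{1/q}(|\Delta\psi_j|+|\nabla\psi_j|^2)$. Young's inequality and (A1) give $\int w^q\zeta\le C\|\psi_j\|_X^p+2\int\zeta\,d\sigma$. Let $j\to\infty$ and $\eps\to0$.
\end{proof}

\begin{proposition}\label{p:umu}
Let $\mu\in\CM$. Then $u_\mu=\infty$ q.e.\ outside $D_\mu$, and $Lu_\mu=\mu$ in $D_\mu$. Moreover $D_\mu$ is the largest quasi open set $O$ such that $u_\mu\in\Lf(O)$. In particular $u_\mu$ determines $\mu$.
\end{proposition}
\begin{proof}
The first statement is Corollary \ref{c:V}(b). By (A5) there is an increasing sequence $\nu_j\le\mu$ in $\CN$ with $u_{\nu_j}\uparrow u_\mu$ and $\nu_j\uparrow\mu$ on $D_\mu$. Take a gauge of $D_\mu$ adapted to $\mu$. Estimate \eqref{apriori} with $\psi=\chi_\delta$ bounds $u_{\nu_j}$ in $L^q([\phi\ge\delta])$. So $u_\mu\in\Lf(D_\mu)$, and the equation passes to the limit.

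Suppose that $u_\mu\in\Lf(O)$, and let $\chi_\delta$ now come from a gauge of $O$ adapted to $u_\mu$. If $\nu\in\CN$ and $\nu(D_\mu)=0$, then $u_{t\nu}\le u_\mu$ for all $t>0$. Hence
$$t\int\chi_\delta\,d\nu\le\int_{[\phi\ge\delta/2]}\big(u_\mu|\Delta\chi_\delta|+u_\mu^q\big)<\infty .$$
Thus $\nu(O)=0$, and $\Cp(O\setminus D_\mu)=0$ by (A5).
\end{proof}

\begin{lemma}\label{l:upper}
Let $\mu\in\CM$, $w\ge0$ and $Lw\le\mu$ in $D_\mu$. Let $\phi$ be an adapted gauge of $D_\mu$ and $E_\delta=[\phi\le2\delta]$. Then, a.e.\ in $D_\mu$,
$$w\le u_{\mu+\infty_{E_\delta}}\quad\forall\delta>0,\qquad\text{and}\qquad w\le C(N,q)\,u_\mu .$$
\end{lemma}
\begin{proof}
Since $(\chi_\delta w)^q\le\chi_\delta w^q$, Lemma \ref{l:loc} gives $L(\chi_\delta w)\le\sigma_j+T_j$, where $\sigma_j=\chi_\delta\mu+|f_j|$ is finite and $\sigma_j\le\mu+\infty_{E_\delta}$. By Lemma \ref{l:pert}, $\chi_\delta w\le u_{\mu+\infty_{E_\delta}}$. The right side is infinite a.e.\ on $E_\delta$, so the first inequality holds.

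By \eqref{subadd}, $w\le u_\mu+V_{E_\delta}$. By Proposition \ref{p:umu}, $V_{E_\delta}$ is finite a.e.\ in $[\phi>2\delta]$. Corollary \ref{c:V}(c) now gives $\lim_{\delta\to0}V_{E_\delta}\le CV_{\RN\setminus D_\mu}\le Cu_\mu$ a.e.\ in $D_\mu$.
\end{proof}

\section{Classification of the supersolutions}

\begin{theorem}\label{t:riesz}
For every $u\in\CS$ there is exactly one $\mu\in\CM$ such that $u=u_\mu$.
\end{theorem}

The proof rests on the following lemma, which is used again in Section \ref{s:limits}.

\begin{lemma}\label{l:dual}
Let $\mu_n\in\CM$. Along a subsequence there are gauges $\phi_n\le1$ and $\phi\le1$ with the following properties.

{\rm(a)} $\|\phi_n\|_X\le1$, $\phi_n\to\phi$ a.e., and $\int\phi_n^{2p}d\mu_n+\int u_{\mu_n}^q\phi_n^{2p}\le C$.

{\rm(b)} If $\nu\in\CN$ is carried by $[\phi=0]$, there are $\nu_n\in\CN$ with $\nu_n\le\mu_n$ and $\|\nu_n-\nu\|_*\to0$.
\end{lemma}
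\begin{proof}
Let $\omega(x)=(1+|x|^2)^{-N}$ and
$$\CA_n=\Big\{\psi\in X:\ 0\le\psi\le\omega,\ \|\psi\|_X\le1,\ \int\psi^{2p}d\mu_n\le1\Big\}.$$
These convex sets contain $0$ and lie in a fixed compact subset of $L^p(\RN)$. Along a subsequence their closures converge, in the Hausdorff metric of $L^p$, to a compact convex set $\CA$ contained in the unit ball of $X$. Let $\{\psi^i\}_{i\ge1}$ be dense in $\CA$ for the norm of $X$, and put $\phi=\sum2^{-i}\psi^i\in\CA$. Then
\begin{equation}\label{maxphi}
\text{every $\psi\in\CA$ vanishes q.e.\ on }[\phi=0].
\end{equation}
Choose $\phi_n\in\CA_n$ converging to $\phi$ in $L^p$ and, after a further extraction, a.e. Since $\int\phi_n^{2p}d\mu_n\le1$, we have $[\phi_n>0]\subset D_{\mu_n}$. So (a) follows from \eqref{apriori}.

Let $\nu$ be as in (b) and $\mathcal K_n=\{\sigma\in\CN:\sigma\le\mu_n\}$. It is enough to show that the distance in $X'$ from $\nu$ to the convex set $\mathcal K_n$ tends to $0$. Indeed we may then multiply by a cutoff equal to $1$ on $\operatorname{supp}\nu$ and use \eqref{star}.

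Suppose that this distance exceeds $\eps>0$ along a subsequence. By the Hahn--Banach theorem there are $\xi_n=\CB f_n$ with $\|f_n\|_p=1$ and
\begin{equation}\label{separate}
\int\xi_n\,d\nu\ge\eps+\sup_{\sigma\in\mathcal K_n}\int\xi_n\,d\sigma=\eps+\int\xi_n^+\,d\mu_n .
\end{equation}
The equality follows from (A5), applied on $D_{\mu_n}$ and on its complement. In particular $\int\xi_n^+d\mu_n\le\|\nu\|_{X'}$. We may assume that $\xi_n\to\xi$ and $\CB|f_n|\to\beta$, weakly in $X$ and a.e.

By \eqref{separate}, $\int\xi\,d\nu\ge\eps$. Since $\xi$ and $\beta$ are finite q.e., there is $\Theta\in C_c^\infty((0,\infty)\times\mathbb R)$, with $0\le\Theta(s,t)\le\min(1,s^+)$, such that
\begin{equation}\label{Theta}
\int\Theta(\xi,\beta)\,d\nu>0 .
\end{equation}
By (A2), the functions $\Theta_n=\Theta(\xi_n,\CB|f_n|)$ are bounded in $X$. Also $\Theta_n^{2p}\le\xi_n^+$. Hence $c\,\omega\Theta_n\in\CA_n$ for some $c>0$ independent of $n$. The limit $c\,\omega\Theta(\xi,\beta)$ is quasi continuous and belongs to $\CA$. By \eqref{maxphi} it vanishes $\nu$-a.e., which contradicts \eqref{Theta}.
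\end{proof}

\begin{proof}[Proof of Theorem \ref{t:riesz}]
Uniqueness is contained in Proposition \ref{p:umu}.

\smallskip\noindent\underline{Assertion 1}: \emph{For every $u\in\CS$ there is $\mu\in\CM$ such that $u\in\Lf(D_\mu)$, $Lu=\mu$ in $D_\mu$, and $u\ge u_\mu$.}

\smallskip
Let $u_n=\min(u,n)$ and $\mu_n=Lu_n$, so that $u_n=u_{\mu_n}$. Apply Lemma \ref{l:dual} and put $D=[\phi>0]$. By (a) and Fatou's lemma, $u\in L^q([\phi\ge\delta])$ for all $\delta$, and therefore $u_n\to u$ in these spaces. By (A1), the measures $\chi_\delta\mu_n$ converge in the norm $\|\cdot\|_*$ to the distribution
\begin{equation}\label{sigmad}
\sigma_\delta:\ \psi\mapsto\int_D\big(-u\Delta(\chi_\delta\psi)+u^q\chi_\delta\psi\big).
\end{equation}
So $\sigma_\delta$ is a positive measure with compact support. It is diffuse by (A3), because the integral tends to $0$ when $\psi\to0$ in $X$ and $0\le\psi\le1$. By mollification, \eqref{sigmad} gives $\int\psi\,d\sigma_\delta$ for all $\psi\in X_b$. Hence $\sigma_\delta=\chi_\delta\sigma_{\delta'}$ for $\delta'\le\delta/2$. The measures $\sigma_{2^{-i}}$ therefore increase to a measure $\mu_0$ on $D$, with $\chi_\delta\mu_0=\sigma_\delta$ and $Lu=\mu_0$ in $D$. Put $\mu=\mu_0+\infty_{\RN\setminus D}$.

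Let $\nu\in\CN$, $\nu\le\mu$, and write $\nu=\nu'+\nu''$ with $\nu'=\nu\one_D\le\mu_0$. Fix $t\in(0,1)$. By (b) there are $\nu_n\le\mu_n$ converging to $\nu''/(1-t)$. Then, with convergence in the norm $\|\cdot\|_*$,
$$\mu_n\ge t\chi_\delta\mu_n+(1-t)\nu_n\longrightarrow t\sigma_\delta+\nu''\ge t\chi_\delta\nu'+\nu'' .$$
By Lemma \ref{l:pert}, $u\ge u_{t\chi_\delta\nu'+\nu''}$. Letting $t\uparrow1$ and $\delta\downarrow0$ we get $u\ge u_\nu$. Hence $u\ge u_\mu$.

\smallskip\noindent\underline{Assertion 2}: \emph{For $u$ and $\mu$ as above, $u=u_\mu$.}

\smallskip
Put $v=u_\mu$. By Lemma \ref{l:upper}, $v\le u\le Cv$ in $D$. With $\eps=1/2C$ define
$$w=v-\eps(u-v)\ \text{ in }D,\qquad w=\infty\ \text{ outside }D .$$
Then $v/2\le w\le v$ a.e. By convexity, $(1+\eps)v^q\le w^q+\eps u^q$ in $D$. Therefore $Lw\ge\mu$ in $D$.

We claim that $w\in\CS$. For $k>0$, Lemma \ref{l:kato}(i) gives
\begin{equation}\label{wk}
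-\Delta(k-w)^+\le w^q\one_{[w<k]}\quad\text{in }D .
\end{equation}
The functions $(k-w)^+$ and $w^q\one_{[w<k]}$ are bounded and vanish outside $Z=[v\le2k]$. The set $Z$ is closed because $v$ is lower semicontinuous, and $Z\subset D$ q.e.\ by Proposition \ref{p:umu}. By Lemma \ref{l:test}(ii), \eqref{wk} holds in $\mathcal D'(\RN)$. Thus $L(\min(w,k))\ge0$, as claimed.

Apply Assertion 1 to $w$ and call the resulting measure $\mu'$. We have $u_{\mu'}\le w\le u_\mu$, while $u_\mu\le2w\in\Lf(D_{\mu'})$. So $D_{\mu'}=D$ by Proposition \ref{p:umu}. In $D$ we have $\mu'=Lw\ge\mu$. Hence $w\ge u_{\mu'}\ge v$, which means that $u=v$ a.e.\ in $D$. Outside $D$ both functions are infinite a.e.
\end{proof}

\begin{corollary}\label{c:max}
Let $\mu\in\CM$. If $Lw\le\mu$ in $D_\mu$, then $w\le u_\mu$. More generally, if $O$ is quasi open and $Lw\le\mu$ in $O\cap D_\mu$, then $w\le u_\mu+V_{\RN\setminus O}$ there. In particular $U_F=V_F$ a.e.\ for every closed set $F$.
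\end{corollary}
\begin{proof}
By Lemma \ref{l:kato}(i) we may assume $w\ge0$. As $\delta\downarrow0$, the functions $u_{\mu+\infty_{E_\delta}}$ of Lemma \ref{l:upper} decrease a.e.\ to some $u\in\CS$ with $u\ge w$ and $u\ge u_\mu$. By \eqref{apriori} and dominated convergence, $u\in\Lf(D_\mu)$ and $Lu=\mu$ in $D_\mu$. Write $u=u_{\mu'}$. Proposition \ref{p:umu} gives $D_{\mu'}=D_\mu$ and then $\mu'=\mu$. For the second statement, apply the first to $\mu+\infty_{\RN\setminus O}$ and use \eqref{subadd}.
\end{proof}

\section{Limits of maximal solutions}\label{s:limits}
For $\mu_n,\mu\in\CM$ we write $\mu_n\Lto\mu$ if $u_{\mu_n}\to u_\mu$ in measure. This convergence is metrizable. For closed sets, $\infty_{F_n}\Lto\mu$ means that $U_{F_n}\to u_\mu$ in measure.

\subsection{\normalfont\itshape Compactness and locality}

\begin{theorem}\label{t:local}
{\rm(i)} Every sequence in $\CM$ has an $L$-convergent subsequence.

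{\rm(ii)} Let $\mu_n\Lto\mu$ and $\mu_n'\Lto\mu'$, and let $O$ be quasi open. If $\mu_n'\le\mu_n$ on $O$ for all $n$, then $\mu'\le\mu$ on $O$. In particular, sequences which agree on $O$ have limits which agree on $O$.
\end{theorem}

In general $u_{\mu_n}^q$ is not equi-integrable, so we cannot pass to the limit in a single equation. We pass to the limit in the difference of two.

\begin{lemma}\label{l:limit}
Let $\mu_n\Lto\mu$ and let $O$ be quasi open. Put $V=V_{\RN\setminus O}$ and $O_n=O\cap D_{\mu_n}$. Let $v_n,v_n'$ be functions on $O_n$, extended by zero, with $|v_n|,|v_n'|\le u_{\mu_n}+2V$.

{\rm(i)} If $Lv_n=\lambda_n$ in $O_n$ with $|\lambda_n|\le\mu_n$, then a subsequence of $\{v_n\}$ converges a.e.\ in $O\cap D_\mu$.

{\rm(ii)} Suppose that $v_n\to v$ and $v_n'\to v'$ in measure in $O\cap D_\mu$, and that $Lv_n\le Lv_n'$ and $v_n-v_n'\le2V$ in $O_n$. Then $Lv\le Lv'$ in $O\cap D_\mu$.
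\end{lemma}
\begin{proof}
Pass to a subsequence along which the assumed limits hold a.e.\ and Lemma \ref{l:dual} applies. By (a), $u_\mu\in\Lf([\phi>0])$. By (b) and Lemma \ref{l:pert}, $V_{[\phi=0]}\le u_\mu$. Proposition \ref{p:umu}, applied to $\mu$ and to $\infty_{[\phi=0]}$, shows that $[\phi>0]=D_\mu$.

Let $\phi'\le1$ be a gauge of $O$. By \eqref{apriori} it is adapted to $V$. Then $\phi\phi'$ is a gauge of $O\cap D_\mu$, adapted to $u_\mu+2V$. Let $0\le\psi\in X_b$ vanish outside $K=[\phi\phi'\ge\delta]$, and put
\begin{equation}\label{psin}
\psi_n=\psi\,H(2\phi_n/\delta),\qquad K_n=K\cap[\phi_n\ge\delta/4]\subset O_n .
\end{equation}
The function $\psi_n$ vanishes outside $K_n$. At a.e.\ point of $K$ we have $\psi_n=\psi$ and $\one_{K_n}=1$ for large $n$. The sequence $\{\psi_n\}$ is bounded in $X_b$, so it converges weakly to $\psi$ in $X$. By (a),
\begin{equation}\label{Kn}
\mu_n(K_n)+\int_{K_n}\big(|v_n|^q+|v_n'|^q\big)\le C .
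\end{equation}

(i) As in \eqref{product},
$$-\Delta(\psi_nv_n)=\psi_n(\lambda_n-g(v_n))+v_n\Delta\psi_n-2\dv(v_n\nabla\psi_n).$$
By \eqref{Kn}, the right side is a bounded sequence of measures plus the divergence of a bounded sequence in $L^1$, all supported in a fixed ball. Convolving with $G$, we see that $\{\psi_nv_n\}$ is relatively compact in $L^1$. Take $\psi=H(i\phi\phi')$, $i=1,2,\dots$, and a diagonal subsequence.

(ii) Put $w_n=v_n-v_n'$ and $f_n=g(v_n)-g(v_n')$, and let $w,f$ be their limits. For $k>0$, Lemma \ref{l:kato}(i) gives
\begin{equation}\label{trunc}
\int_{K_n}\Big(-(w_n+k)^+\Delta\psi_n+f_n\one_{[w_n>-k]}\psi_n\Big)\le0 .
\end{equation}
Let $Y=k+2V\in L^q(K)$. Since $(w_n+k)^+\le Y$, the functions $(w_n+k)^+\one_{K_n}$ converge strongly in $L^q(K)$. On $[w_n>-k]$ we have
$$|f_n|\le q\,(|v_n|+|v_n'|)^{q-1}\,Y .$$
By \eqref{Kn} and H\"older's inequality, the second term in \eqref{trunc} is therefore equi-integrable. So we may pass to the limit whenever $[w=-k]$ has measure zero. As $\int\Delta\psi=0$, we obtain
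$$\int_K\Big(-\max(w,-k)\Delta\psi+f\one_{[w>-k]}\psi\Big)\le0 .$$
Let $k\to\infty$ and apply Lemma \ref{l:test}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Part (i) follows from Lemma \ref{l:compact} and Theorem \ref{t:riesz}. In (ii), \eqref{subadd} gives $u_{\mu_n'}\le u_{\mu_n}+V_{\RN\setminus O}$, and the same holds in the limit. By Proposition \ref{p:umu}, $O\cap D_{\mu_n}\subset D_{\mu_n'}$ and $O\cap D_\mu\subset D_{\mu'}$. Lemma \ref{l:limit}(ii), with $v_n=u_{\mu_n'}$ and $v_n'=u_{\mu_n}$, gives $\mu'\le\mu$ on $O\cap D_\mu$. Outside $D_\mu$ the inequality is trivial.
\end{proof}

\subsection{\normalfont\itshape Small holes and density}

\begin{theorem}\label{t:dense}
For every $\mu\in\CM$ there are finite unions $F_n$ of disjoint closed balls such that $\infty_{F_n}\Lto\mu$. Thus $\CS$ is the closure of the set of maximal solutions.
\end{theorem}

We first compute the limit for a lattice of small holes, using cell solutions in the manner of \cite{CM}. Let $K$ be a compact subset of a ball $B$. For $\nu\in\CN$ supported in $K$, let $\theta^\nu$ solve $L\theta=\nu$ in $B$ with $\theta=0$ on $\partial B$. Put
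$$\theta_{K,B}=\sup_\nu\theta^\nu,\qquad m(K,B)=\int_{\partial B}|\nabla\theta_{K,B}|\,dS .$$
The function $\theta_{K,B}$ solves \eqref{eq} in $B\setminus K$ and vanishes on $\partial B$. We extend it by zero.

\begin{proposition}\label{p:holes}
Let $\eps=\eps_n\to0$ and $r_n=o(\eps_n)$. For the points $x_i\in\eps\mathbb Z^N$ of a fixed bounded set, let $K_i\subset B_{r_n}(x_i)$ be compact. Put $B^i=B_{\eps/2}(x_i)$, $m_i=m(K_i,B^i)$ and $F_n=\bigcup K_i$. If $m_i\le C\eps^N$ and $\sum m_i\delta_{x_i}\rightharpoonup f\,dx$, then $\infty_{F_n}\Lto f\,dx$.
\end{proposition}
\begin{proof}
Let $\theta_i=\theta_{K_i,B^i}$, $z_n=\sum\theta_i$ and $\sigma_n=\sum|\nabla\theta_i|\,dS|_{\partial B^i}$. Then $Lz_n=-\sigma_n$ outside $F_n$.

Fix $\tau\in(0,\frac14]$ and let $n$ be large. By the Keller--Osserman estimate, $\theta_i^{q-1}\le C_\tau\eps^{-2}$ outside $B_{\tau\eps/2}(x_i)$. Harnack's inequality, Hopf's lemma and the boundary gradient estimate give
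$$\theta_i\le C_\tau m_i\eps^{2-N}\ \text{ outside }B_{\tau\eps}(x_i),\qquad|\nabla\theta_i|\le Cm_i\eps^{1-N}\ \text{ on }\partial B^i .$$
The first bound shows that $z_n\to0$ in measure. The second shows that $\sigma_n(B_s(x))\le Cs^{N-1}$ for all $x$ and $s$. Since $\sigma_n\rightharpoonup f\,dx$, with supports in a fixed ball, it follows that $G\sigma_n\le C$ and $\CB\sigma_n\to\CB f$ in $L^q$.

If $\nu=\sum\nu_i$ with $\nu_i\in\CN$ supported in $K_i$, then $z^\nu=\sum\theta_i^{\nu_i}$ satisfies $\nu-\sigma_n\le Lz^\nu\le\nu$. By comparison, $z^\nu\le u_\nu\le z^\nu+G\sigma_n$. Therefore
$$0\le w_n:=U_{F_n}-z_n\le C\quad\text{outside }F_n .$$

Suppose that $\infty_{F_n}\Lto\mu$ along a subsequence. Then $w_n\to u_\mu$ in measure, so $u_\mu$ is bounded and $D_\mu=\RN$. With $\psi_n$ as in \eqref{psin}, for $O=\RN$,
$$\int\big(-w_n\Delta\psi_n+(U_{F_n}^q-z_n^q)\psi_n\big)=\int\psi_n\,d\sigma_n .$$
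Since $w_n$ is bounded, the left side converges, as in \eqref{trunc}, to $\int\psi\,d\mu$. The right side tends to $\int\psi f$, because $\sigma_n\to f$ strongly in $X'$. Hence $\mu=f\,dx$. By compactness the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dense}]
By \eqref{umu}, $\CN$ is dense in $\CM$. The mollifications of $\nu\in\CN$ converge to $\nu$ in $X'$, so they $L$-converge by \eqref{star} and Lemma \ref{l:pert}. It remains to approximate $f\,dx$ for $0\le f\in C_c(\RN)$.

If $K_i=\overline B_r(x_i)$, then $\theta_i$ is the unique solution in the annulus which vanishes on the outer sphere and blows up on the inner one. Hence $m_i$ depends continuously on $r$. It tends to $0$ with $r$, since points are removable. For $r=\tau\eps$, similarity gives $m_i=c_\tau\eps^{N-2p}$, which is much larger than $\eps^N$. So we can choose radii, uniformly $o(\eps)$, for which $m_i=\eps^Nf(x_i)$, omitting the hole if $f(x_i)=0$. Now apply Proposition \ref{p:holes}.
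\end{proof}

\note{Example} We verify \eqref{strange}. Let $q>q_c$ and $K\subset B_a$. We have $U_K\le CG$ at infinity, so $U_K^q$ is integrable outside $B_a$. Also $\theta_{K,B_R}\uparrow U_K$ as $R\to\infty$. By the divergence theorem,
$$m(K,B_R)\to-\int_{\partial B_a}\partial_rU_K\,dS-\int_{|x|>a}U_K^q=\mathcal C(K).$$
For $K_i=x_i+rK$ with $r^{N-2p}=\eps^N$, similarity gives $m_i=\eps^Nm(K,B_{\eps/2r})=\eps^N(\mathcal C(K)+o(1))$. So Proposition \ref{p:holes} applies with $f=\mathcal C(K)\one_\Omega$.

\subsection{\normalfont\itshape Solutions with no boundary condition}

\begin{theorem}\label{t:all}
Let $F_n$ be closed sets with $\infty_{F_n}\Lto\mu$.

{\rm(i)} Let $\Omega$ be open and let $v_n$ be any solution of \eqref{eq} in $\Omega\setminus F_n$. A subsequence converges a.e.\ in $\Omega\cap D_\mu$, and its limit satisfies $-\mu\le Lv\le\mu$ there. If
\begin{equation}\label{maxat}
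v_n\ge U_{F_n}-U_{\RN\setminus\Omega},
\end{equation}
then $Lv=\mu$ in $\Omega\cap D_\mu$.

{\rm(ii)} If $\mu$ is a Radon measure, the limits in measure of solutions of \eqref{eq} in $\RN\setminus F_n$ are exactly the functions $u_\lambda$ with $|\lambda|\le\mu$.
\end{theorem}

\note{Remark} Condition \eqref{maxat} says that $v_n$ is maximal at $F_n$. So the limit term does not depend on $\Omega$ or on the data on $\partial\Omega$. The condition holds, for instance, if $F_n$ is a finite union of balls and $v_n\ge0$ blows up on $\Omega\cap\partial F_n$. Indeed, for $\nu\in\CN$ supported in the interior of $F_n$, $(u_\nu-v_n)^+$ extends by zero to a subsolution in $\Omega$, and these $u_\nu$ have supremum $U_{F_n}$ by \cite[Theorem 5.3]{MV}.

\begin{proof}
(i) By Corollary \ref{c:max}, $|v_n|\le U_{F_n}+U_{\RN\setminus\Omega}$. Apply Lemma \ref{l:limit} with $O=\Omega$ to the pairs $(\pm v_n,U_{F_n})$ and, under \eqref{maxat}, to $(U_{F_n},v_n)$.

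(ii) Any limit satisfies $|v|\le u_\mu\in L^q_\loc$, so by (i) it has the stated form. The set of limits is closed. It therefore suffices to obtain a dense set of functions $u_\lambda$.

Let $A^+,A^-$ be disjoint compact sets with $\mu(\partial A^\pm)=0$. By Theorem \ref{t:local}, any $L$-limit point of $\infty_{F_n\cap A^\pm}$ equals $\mu$ in the interior of $A^\pm$, vanishes outside $A^\pm$, and is at most $\mu$. So it equals $\mu\one_{A^\pm}$. Hence there are $\nu_n^\pm\in\CN$, supported in $F_n\cap A^\pm$, with $\nu_n^\pm\Lto\mu\one_{A^\pm}$.

The function $v_n=u_{\nu_n^+-\nu_n^-}$ solves \eqref{eq} outside $F_n$. Let $v$ be the limit of a subsequence. By \eqref{signed}, $|v_n-u_{\nu_n^+}|\le2V_{A^-}$. Apply Lemma \ref{l:limit}(ii) in both directions, with the sequence $\{\nu_n^+\}$ and $O=\RN\setminus A^-$. It gives $Lv=\mu\one_{A^+}$ outside $A^-$. In the same way $Lv=-\mu\one_{A^-}$ outside $A^+$. Thus $v_n\to u_\lambda$ with $\lambda=(\one_{A^+}-\one_{A^-})\mu$.

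Finally let $\lambda=\theta\mu$ with $|\theta|\le1$. By \eqref{signed} and the Keller--Osserman estimate, we may assume that $\theta$ has compact support. Since $\mu$ has no atoms, $\theta$ is a weak* limit in $L^\infty(\mu)$ of functions $\theta_j=\one_{A_j^+}-\one_{A_j^-}$ as above, supported in a fixed ball $B$. For $\nu\in\CN$ with $\nu\le\mu$, dominated convergence gives $\CB((\theta_j-\theta)\nu)\to0$ in $L^q$. By (A5) such measures $\nu$ approximate $\mu\one_B$ in total variation. So $\|(\theta_j-\theta)\mu\|_*\to0$, and $u_{\theta_j\mu}\to u_\lambda$ by Lemma \ref{l:pert}.
\end{proof}

\section{Weak and strong solutions in finely open sets}\label{s:strong}
We recall the setting of \cite{MV}. Let $D$ be quasi open. A \emph{test function} is a non-negative $\psi\in X_b$ vanishing outside a compact subset of $D$. Let $\mu\ge0$ be a diffuse measure on $D$ which is finite on compact subsets of $D$. A function $u\ge0$ is a \emph{weak solution} of \eqref{eqmu} if $u^q\psi\in L^1$ for every test function, and the equation holds against products of two test functions. By Lemmas \ref{l:gauge} and \ref{l:test}(i), such a function satisfies $Lu=\mu$ in $D$ in the sense of Definition \ref{d:weak}.

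Let $\mu_n$ be finite positive measures increasing to $\mu$. The function $u$ is a \emph{strong solution} if it is a limit of solutions $u_n\ge0$ of $Lu_n=\mu_n$ in decreasing open sets $\Omega_n\supset D$. We take the limit in the seminorms
\begin{equation}\label{semi}
\Big(\int_D|u|^q\psi^{2p}\Big)^{1/q},\qquad\psi\text{ a test function}.
\end{equation}

\note{Remark} In \cite{MV} the seminorms carry the weight $\psi$, while the a priori estimate \cite[Theorem 6.4(ii)]{MV} controls $\psi^{2p}$. With the weight $\psi$, compactness fails. To see this, let $F$ be a union of disjoint closed balls $B^m$ converging to $0\notin F$, so small that $D=\RN\setminus F$ is finely open. Near $B^m$ we have $V_F^q\ge cd^{-2p}$, where $d=\operatorname{dist}(\cdot,B^m)$, whereas $d^{2p-1}\in W^{2,p}_\loc$. Cutting off a multiple of $((d-t)^+)^{2p-1}$ for small $t$, we get a test function $\psi_m$, supported close to $B^m$, with $\|\psi_m\|_{X_b}\le2^{-m}$ and $\int V_F^q\psi_m\ge1$. Then $\psi=\sum\psi_m$ is a test function and $\int V_F^q\psi=\infty$, although $V_F$ is an increasing limit of classical solutions.

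\begin{theorem}\label{t:strong}
{\rm(i)} The set of non-negative solutions of $Lu=\mu$ in $D$ is sequentially compact for the seminorms \eqref{semi}.

{\rm(ii)} These solutions are exactly the strong solutions. In particular every weak solution is strong.
\end{theorem}
\begin{proof}
By Corollary \ref{c:max}, every $w\ge0$ with $Lw\le\mu$ in $D$ is at most $u_{\mu+\infty_{\RN\setminus D}}$. This function has finite seminorms by \eqref{apriori}. For such $w$, convergence in measure is therefore equivalent to convergence in \eqref{semi}, and the equation passes to the limit. In particular strong solutions satisfy $Lu=\mu$ in $D$. Part (i) follows from Lemma \ref{l:limit}(i), applied to the constant sequence $\mu+\infty_{\RN\setminus D}$.

Now let $u\ge0$ and $Lu=\mu$ in $D$. Let $\phi$ be an adapted gauge and $\eps>0$. By quasi continuity there are open sets $\Omega\supset D$ and $E\supset\Omega\setminus D$, with $\Cp(E)<\eps$, such that $\phi$ is continuous and positive on $Z=\Omega\setminus E$. Then $\mu'=\mu\one_Z$ is a Radon measure in $\Omega$, and $u\one_Z\in L^q_\loc(\Omega)$.

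We use the following standard construction. Let $\sigma\ge0$ be a diffuse Radon measure in $\Omega$, and let $0\le z\in L^q_\loc(\Omega)$ satisfy $Lz\le\sigma$. Then there is a solution $P_\sigma z\ge z$ of $Lv=\sigma$ in $\Omega$ which lies below every supersolution dominating $z$. It is the increasing limit of the solutions with boundary data $z$ on a smooth exhaustion of $\Omega$ (see \cite{MV2}).

\note{Step 1: extension of inequalities to $\Omega$} Let $a,b\ge0$, with $a\one_Z\in L^q_\loc(\Omega)$. Suppose that $La\le Lb+\sigma$ in $D$, where $\sigma$ is $\mu$ or $0$. We claim that $w=(a-b-V_E)^+$, set equal to $0$ on $E$, satisfies
\begin{equation}\label{extend}
-\Delta w+a^q-(a-w)^q\le\sigma\one_Z\quad\text{in }\mathcal D'(\Omega).
\end{equation}
Choose increasing $\nu_j\in\CN$, carried by $E$, with $u_{\nu_j}\uparrow V_E$ and $(\mu\one_E-\nu_j)^+\downarrow0$. In $D$,
$$La\le L(b+u_{\nu_j})+\sigma\one_Z+(\mu\one_E-\nu_j)^+ .$$
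Lemma \ref{l:kato}(i) and dominated convergence give \eqref{extend} in $D$; recall that $V_E=\infty$ a.e.\ on $E$. Lemma \ref{l:test}(ii) extends it to $\Omega$.

\note{Step 2: a solution in $\Omega$ close to $u$} Take $(a,b,\sigma)=(u,0,\mu)$. By \eqref{extend}, $\underline u=(u-V_E)^+$ satisfies $L\underline u\le\mu'$ in $\Omega$. Put $v=P_{\mu'}\underline u$. Next take $(a,b,\sigma)=(v,u,0)$. Then \eqref{extend} says that $v-w=\min(v,u+V_E)$ is a supersolution for $\mu'$. It dominates $\underline u$, so $w=0$. Therefore $|v-u|\le V_E$ in $D$.

\note{Step 3: replacing $\mu'$ by $\mu_n$} Let $h=P_{\mu'}0\le v$. Then $L(v-h)\le0$. The functions $v_n=P_{\mu_n\one_Z}(v-h)$ increase to a solution of $Lv_\infty=\mu'$ with $v-h\le v_\infty\le v$. Put $y=v-v_\infty$, so that $0\le y\le h$. By convexity,
$$\Delta y=v^q-(v-y)^q\ge h^q-(h-y)^q .$$
Hence $L(h-y)\ge\mu'$, and the minimality of $h$ gives $y=0$. Thus $v_n\uparrow v$.

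The function $u_n=P_{\mu_n}v_n$ solves $Lu_n=\mu_n$ in $\Omega$, and $v_n\le u_n\le v_n+u_{\mu_n\one_E}$. Therefore
$$|u_n-u|\le2V_E+(v-v_n)\quad\text{in }D .$$
Let $\eps=\eps_n\to0$ sufficiently slowly. By Corollary \ref{c:V}(a), we obtain solutions $u_n$ in open sets $\Omega_n\supset D$ which converge to $u$ in measure in $D$. Replacing $\Omega_n$ by $\Omega_1\cap\dots\cap\Omega_n$ completes the proof.
\end{proof}

\appendix
\section{On the space $W^{2,q'}\cap L^\infty$}\label{s:app}
We collect the facts from \cite{AH} which were used above.

\smallskip\noindent{\bf(A1)} The Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities give
$$\|\nabla\psi\|_{2p}^2\le C\|\psi\|_\infty\|\Delta\psi\|_p .$$
So products, and compositions with $C^2$ functions vanishing at $0$, map bounded subsets of $X_b$ to bounded subsets of $X_b$. If $\psi\in X_b$ and $\eta_j\to0$ in $X$ with $|\eta_j|\le C$, then $\psi\eta_j\to0$ in $X$. The first and second derivatives of $\psi\in X$ vanish a.e.\ on each level set. A convergent sequence in $X$ has a subsequence converging q.e. Quasi continuous functions which agree a.e.\ agree q.e.

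\smallskip\noindent{\bf(A2)} Let $\Theta\in C^\infty(\mathbb R^2)$ vanish at the origin, and let $\Theta(s,t)$ be constant for large $t$. Then, for $f\in L^p$ of any sign,
$$\|\Theta(\CB f,\CB|f|)\|_X\le C_\Theta\|f\|_p .$$
This is proved like the truncation theorem in \cite[Section 3.3]{AH}. Let $Mf$ be the maximal function. Since $|\nabla\CB(x)|\le C(1+|x|^{-1})\CB(x)$, we have $|\nabla\CB f|\le C(\tau Mf+\tau^{-1}\CB|f|)$ for $0<\tau\le1$. Taking $\tau^2=\CB|f|/Mf$ gives $|\nabla\CB f|^2\le C\,\CB|f|\,Mf$, and the same holds with $|f|$ in place of $f$. The derivatives of $\Theta$ vanish unless $|\CB f|\le\CB|f|\le C$. So the quadratic terms in the chain rule are bounded by $CMf$.

\smallskip\noindent{\bf(A3)} If $\Cp(E)<\eps$, there is $\eta\in X$ with $0\le\eta\le1$, $\eta=1$ on an open neighborhood of $E$, and $\|\eta\|_X^p\le C\eps$. If $E$ is compact we may take $\eta\in C_c^\infty$.

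\smallskip\noindent{\bf(A4)} If bounded quasi closed sets $K_j$ decrease to $K$, then $\Cp(K_j)\to\Cp(K)$. Indeed, all the $K_j$ become compact after the removal of an open set of small capacity.

\smallskip\noindent{\bf(A5)} If $\nu\in\CN$, then $\nu$ is diffuse, $X\subset L^1(\nu)$, and $\langle\nu,\psi\rangle=\int\psi\,d\nu$. Every positive measure below $\nu$ belongs to $\CN$. A set has positive capacity if and only if it carries a non-zero element of $\CN$. Every positive $\sigma$-finite diffuse measure is the limit of an increasing sequence in $\CN$ (see \cite{BP}).

\begin{lemma}\label{l:gauge}
Every quasi open set $D$ has a gauge $\phi$ such that each set $[\phi\ge\delta]$ lies in $[\psi=1]$ for some $0\le\psi\in X_b$ vanishing outside a compact subset of $D$. Any finite family of finely locally finite measures on $D$ has a common adapted gauge.
\end{lemma}
\begin{proof}
By (A3) there are open sets $O_j\supset D$ and functions $0\le\eta_j\le1$, equal to $1$ near $O_j\setminus D$, with $\eta_j\to0$ q.e. Choose $0\le\rho_{ji}\in C_c^\infty(O_j)$ such that the sets $[\rho_{ji}>0]$ cover $O_j$. The functions $\rho_{ji}(1-\eta_j)$ vanish outside compact subsets of $D$, and at q.e.\ point of $D$ one of them is positive. A series of these functions with positive coefficients, convergent in $X_b$, is a gauge $\phi$ of $D$. If $s$ is a partial sum with $\phi-s\le\delta/2$, take $\psi=H(2s/\delta)$.

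Suppose that $D$ is the union of quasi open sets $D_j$ of finite measure. A series of gauges of the $D_j$, convergent in $X_b$, is adapted, because each set $[\phi\ge\delta]$ is covered by finitely many $D_j$. For several measures, take the product of their gauges.
\end{proof}

\section{Open problems}
\noindent{\bf Problem I.} Theorem \ref{t:all}(ii) describes the limit of the set of all signed solutions when $\mu$ is a Radon measure. What data determine this limit in general?

\medskip\noindent{\bf Problem II.} Theorem \ref{t:est} recovers $u_\mu$ from capacities only up to a constant, while the coefficient in \eqref{strange} involves the nonlinear capacity $\mathcal C$. For $q>q_c$, is $L$-convergence of $\infty_{F_n}$ equivalent to convergence of $\mathcal C(F_n\cap A)$ for a sufficiently rich family of compact sets $A$?

\end{document}
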